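\documentclass[english]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\DB}{\underline{\Omega}}
\DeclareMathOperator{\nd}{nd}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Trace inequalities and the Akizuki--Nakano theorem for nef line bundles}
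\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\noindent Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $n$, and let $L$ be a holomorphic line bundle on $X$. If $L$ is ample, then by the theorem of Akizuki and Nakano \cite{AN54} we have
\begin{equation}\label{i1}
H^q(X,\Omega^p_X\otimes L)=0
\end{equation}
for all $p+q>n$.
\smallskip

\noindent Assume next that $L$ is only nef, i.e.\ that $c_1(L)$ is a limit of K\"ahler classes. For an irreducible subvariety $V\subset X$, the numerical dimension of $L|_V$ is
$$\nd(L|_V):=\max\Big\{k\ :\ \int_Vc_1(L)^k\wedge\omega^{\dim V-k}>0\Big\},$$
and we write $\nd(L)$ when $V=X$. The vanishing \eqref{i1} holds for $q=n$ and $p>n-\nd(L)$ by \cite{Mou98}. If $X$ is projective, it holds for $p=n$ and $q>n-\nd(L)$ by the Kawamata--Viehweg theorem. In the remaining bidegrees $\nd(L)$ is not enough: as observed by Ramanujam \cite{Ram72}, the inverse image of $\cO(1)$ on the blow-up of $\PP^3$ at a point is nef and big, and yet \eqref{i1} fails for $p=q=2$.
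\smallskip

\noindent If some multiple of $L$ is globally generated, then such failures are accounted for by the large fibres of the associated map, cf.\ \cite{Som78}, \cite{EV89}, \cite{dCM02}. A nef line bundle need not define any map. The problem is therefore to find a numerical form of the Akizuki--Nakano theorem, and to prove it on K\"ahler manifolds, where one cannot argue by hyperplane sections either. For $p=n$ this is the problem studied by Demailly and Peternell in \cite{DP03}.
\medskip

\noindent Here we solve it in all bidegrees. The main step is the following result. It says that $\nd(L)$ does control the cohomology, once a large enough analytic subset is treated as a boundary.

\begin{thm}\label{generic}
Let $L$ be a nef line bundle on a connected compact K\"ahler manifold $X$ of dimension $n$, and let $Z_0\subsetneq X$ be an analytic subset. There exist an analytic subset $Z$ with $Z_0\subset Z\subsetneq X$ and a modification $\pi:Y\to X$ from a K\"ahler manifold, biholomorphic over $X\setminus Z$, such that $E:=\pi^{-1}(Z)$ is an snc divisor and
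$$H^q\big(Y,\Omega^p_Y(\log E)(-E)\otimes\pi^\star L\big)=0\qquad\text{for all } p+q>2n-\nd(L).$$
\end{thm}

\noindent By applying Theorem \ref{generic} to the components of $Z$, and so on, we obtain our main statement.

\begin{thm}\label{main}
Let $L$ be a nef line bundle on a compact K\"ahler manifold $X$. Then
$H^q(X,\Omega^p_X\otimes L)=0$, unless there exists an irreducible subvariety $V\subset X$ (possibly $X$ itself) such that
\begin{equation}\label{i2}
\dim V\geq\max(p,q)\qquad\text{and}\qquad 2\dim V-\nd(L|_V)\geq p+q.
\end{equation}
\end{thm}

\noindent The conditions \eqref{i2} are optimal, cf.\ Example \ref{sharp}. We will actually prove the theorem for all compact complex spaces in Fujiki's class, with $\Omega^p_X$ replaced by the Du Bois complex, cf.\ Theorem \ref{singular}. Let
$$r(L):=\max_{V\subset X}\big(2\dim V-\nd(L|_V)-n\big).$$
For a semi-ample bundle this is the defect of semismallness of the associated map.

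\begin{cor}\label{coro}
Let $L$ be a nef line bundle on a connected compact K\"ahler manifold $X$ of dimension $n$.
\begin{enumerate}
\item[\rm (1)] The vanishing \eqref{i1} holds for all $p+q>n+r(L)$.
\item[\rm (2)] If $c_1(L)$ satisfies the hard Lefschetz theorem on $H^\bullet(X,\CC)$, then \eqref{i1} holds for all $p+q>n$.
\end{enumerate}
\end{cor}

\noindent If $\max(p,q)=n$, then only $V=X$ can occur in \eqref{i2}. Theorem \ref{main} thus contains the theorem of Mourougane quoted above, as well as the vanishing of $H^q(X,K_X\otimes L)$ for $q>n-\nd(L)$. The latter was obtained in \cite{DP03} for $q\geq n-1$. We refer to \cite{Cao14}, \cite{GZ15}, \cite{MQZ26} for versions involving multiplier ideals, and to \cite{LMPQZ26} for a logarithmic version of the case $q=n$. In the intermediate bidegrees, the closest works are the logarithmic Akizuki--Nakano theorem for $\Q$-divisors of \cite{AMPW} and the recent numerical vanishing theorem for nef vector bundles \cite{NV26}. We claim no novelty for projective $X$: our contribution is the K\"ahler case with $p$ and $q$ arbitrary.
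\medskip

\noindent Our results say nothing about the groups which do not vanish. In view of the case $p+j=n$, for which we refer to \cite{DPS01}, we ask the following.

\begin{quest}
Assume that $L$ has a smooth metric with semi-positive curvature, and let $j:=n-p-q\geq0$. Is the map
$\omega^j\wedge:H^q(X,\Omega_X^p\otimes L)\to H^{q+j}(X,\Omega_X^{p+j}\otimes L)$
surjective?
\end{quest}

\noindent We now comment on the proof of Theorem \ref{generic}. Suppose that the curvature of $L$ can be written as $\beta-\kappa\omega$, where $\beta$ is a K\"ahler form and $\kappa>0$. Then the Bochner formula for the metric $\beta$ gives \eqref{i1} as soon as
\begin{equation}\label{i3}
p+q-n>\kappa\tr_\beta\omega
\end{equation}
at each point. The mean value of the right-hand side with respect to $\beta^n$ is a cohomological quantity, and it tends to $n-\nd(L)$ as $\kappa\to0$. The arguments of \cite{Mou98}, \cite{DP03}, \cite{Cao14} use Monge--Amp\`ere equations to control the curvature outside a set of small measure. They rely on the monotonicity of the $L^2$ norms with respect to the metric, which is special to the extreme bidegrees. We need instead a \emph{pointwise} inequality.
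\smallskip

\noindent Since the volume form in Yau's theorem is arbitrary, the Hahn--Banach theorem turns the bound on the mean value into a pointwise bound for a current. We then replace this current by one with analytic singularities. The fact that Demailly's approximation by Bergman kernels is compatible with trace conditions is due to J.~Liu \cite{Liu26}, in connection with the $J$-equation; we give a complete proof of the version needed here. As $L$ is nef, the poles can be made as small as we wish. On a resolution they are then absorbed by a metric with conic singularities, for which \eqref{i3} holds everywhere.

\tableofcontents

\section{Some facts on conic metrics and Du Bois complexes}\label{prelim}

\noindent We set $dd^c=\frac{i}{2\pi}\partial\dbar$, and we denote by $\{\cdot\}$ the cohomology class of a closed current or of a divisor. If $S>0$ and $\sigma\geq0$ are $(1,1)$-forms, then $\tr_S\sigma$ is the sum of the eigenvalues of $\sigma$ with respect to $S$. We will constantly use the following facts: the function $S\mapsto\tr_S\sigma$ is convex, non-increasing and homogeneous of degree $-1$, and
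\begin{equation}\label{lower}
\tr_S\sigma\leq c\quad\Longrightarrow\quad \sigma\leq cS.
\end{equation}

\subsection{Bochner formula for metrics with conic singularities}
The next statement is a logarithmic version of the criterion \eqref{i3}. The computation of the curvature term is the classical one, cf.\ \cite[Chapter VII]{Dem}.

\begin{proposition}\label{conic}
Let $(Y,\beta)$ be a compact K\"ahler manifold of dimension $n$, and let $E=\sum E_i$ be an snc divisor on $Y$. Let $L$ be a line bundle on $Y$ such that
$$c_1(L)=\{\beta-\sigma\}+\sum a_i\{E_i\},$$
where $\sigma$ is a smooth, closed, semi-positive $(1,1)$-form and $a_i\in\,]0,1[\,\cap\,\Q$ for every $i$. Then
$$H^q\big(Y,\Omega^p_Y(\log E)(-E)\otimes L\big)=0\qquad\text{if } p+q-n>\max_Y\tr_\beta\sigma.$$
\end{proposition}

\begin{proof}
We fix an integer $N\geq 2$ such that all the $Na_i$ are integers. On a coordinate polydisk on which $L$ is trivial and $E=(z_1\cdots z_k=0)$ we consider the ramified cover
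$$\varpi(w)=(w_1^N,\dots,w_k^N,w_{k+1},\dots,w_n),$$
and we write $w^{Na}:=\prod_{i\leq k}w_i^{Na_i}$. Following \cite[\S 2.3]{CP23}, an $L$-valued form $u$ defined outside $E$ is called smooth in the conic sense if all the forms $w^{-Na}\varpi^\star u$ extend smoothly. Let $\cA^{p,q}$ be the sheaf on $Y$ of such forms of type $(p,q)$.
\smallskip

\noindent $\bullet$ \emph{The Dolbeault complex.} The sheaves $\cA^{p,q}$ are modules over $\cC^\infty_Y$, hence fine. Their local sections correspond to the smooth forms on the cover on which the Galois group acts by a fixed character. The usual $\dbar$-lemma, followed by the projection onto this eigenspace, shows that $(\cA^{p,\bullet},\dbar)$ is exact in positive degrees. In order to find the kernel in degree zero, we write
$$u=\sum u_{I,J}\,\frac{dz_I}{z_I}\wedge dz_J,\qquad I\subset\{1,\dots,k\},\quad J\subset\{k+1,\dots,n\}.$$
The form $w^{-Na}\varpi^\star u$ is holomorphic if and only if each $u_{I,J}$ is holomorphic, and its order along $(z_i=0)$ is at least $a_i+1/N$ for $i\in I$ and at least $a_i$ for the other $i\leq k$. Since $0<a_i<a_i+1/N\leq1$, this means that $u_{I,J}$ is divisible by $z_1\cdots z_k$. Thus $\cA^{p,\bullet}$ is a fine resolution of $\Omega^p_Y(\log E)(-E)\otimes L$.
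\smallskip

\noindent $\bullet$ \emph{The metrics.} Let $s_i$ be the canonical section of $\cO(E_i)$, and fix a smooth metric on this bundle, with local weight $\phi_i$. We define
$$\rho:=\sum|s_i|^{2/N},\qquad \beta_t:=\beta+t\,dd^c\rho,\qquad t>0.$$
On the cover we have $|s_i|^{2/N}=|w_i|^2e^{-\phi_i/N}$ for $i\leq k$, so $\varpi^\star\beta_t$ is smooth. Moreover,
$$\varpi^\star\beta_t\geq(1-Ct)\,\varpi^\star\beta+\frac{t}{2\pi}\sum_{i\leq k}e^{-\phi_i/N}\sqrt{-1}\,Dw_i\wedge\overline{Dw_i},\qquad Dw_i:=dw_i-\frac{w_i}{N}\partial\phi_i,$$
for a constant $C$ independent of $t$. At a given point, the kernel of $\varpi^\star\beta$ is spanned by the vectors $\partial/\partial w_i$ such that $i\leq k$ and $w_i=0$, and the last sum is positive definite on this kernel. It follows that $\varpi^\star\beta_t$ is a K\"ahler form for $t$ small. As $\beta_t\geq(1-Ct)\beta$, we can fix $t$ so that in addition
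\begin{equation}\label{gap}
p+q-n-\tr_{\beta_t}\sigma\geq\delta>0\qquad\text{on }Y\setminus E.
\end{equation}
By the $\partial\dbar$-lemma, $L$ has a metric $h_0$ with curvature $\beta-\sigma+\sum a_i[E_i]$, whose local weights are equal to $\sum a_i\log|z_i|^2$ up to a smooth function. Let $h:=h_0e^{-t\rho}$. Its curvature on $Y\setminus E$ is $\beta_t-\sigma$, and on the cover its weight is $\log|w^{Na}|^2$ up to a smooth function.
\smallskip

\noindent $\bullet$ \emph{The vanishing.} The map $u\mapsto w^{-Na}\varpi^\star u$ therefore transforms the norms and the operators attached to $(\beta_t,h)$ into those of a smooth K\"ahler metric and a smooth weight. In other words, we are dealing with a Hermitian line bundle on a compact K\"ahler orbifold. Hodge theory and the Bochner formula are valid in this setting, cf.\ \cite{Bai56}, \cite{Bai57}, and \cite[\S 2.3]{CP23} for the formulation by conic forms. Any cohomology class is thus represented by a harmonic section $u$ of $\cA^{p,q}$, and
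\begin{equation}\label{bkn}
0\geq\int_{Y\setminus E}\big\langle[\beta_t-\sigma,\Lambda_{\beta_t}]u,u\big\rangle_{\beta_t,h}\,\beta_t^n .
\end{equation}
At a point of $Y\setminus E$ we choose a $\beta_t$-orthonormal coframe $(e_j)$ in which $\sigma$ is diagonal, with eigenvalues $\mu_j\geq0$. The operator in \eqref{bkn} multiplies $e_I\wedge\bar e_J$ by
$$\sum_{j\in I}(1-\mu_j)+\sum_{j\in J}(1-\mu_j)-\sum_{j=1}^n(1-\mu_j)=p+q-n-\sum_{j\in I\cap J}\mu_j+\sum_{j\notin I\cup J}\mu_j.$$
This number is at least $\delta$ by \eqref{gap}, and hence $u=0$.
\end{proof}

\subsection{Du Bois complexes}\label{dubois}
To each reduced compact complex space $X$ one attaches complexes $\DB^p_X$ in the derived category of $\cO_X$-modules, namely the shifted graded pieces of the filtered de Rham complex. They are contravariant with respect to holomorphic maps. The construction is due to Du Bois \cite{DB81} in the algebraic case, see also \cite[\S 7.3]{PS08}; for complex spaces we refer to \cite[\S 4]{GNA02}. If $Z\subset X$ is an analytic subset with its reduced structure, we define $\DB^p_{X,Z}$ by the exact triangle
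$$\DB^p_{X,Z}\to\DB^p_X\to\DB^p_Z\xrightarrow{+1}.$$
We will only use the following properties.
\begin{enumerate}
\item[(a)] If $X$ is smooth, then $\DB^p_X=\Omega^p_X$.
\item[(b)] Let $\pi:Y\to X$ be a holomorphic map from a compact manifold, possibly disconnected. Assume that $E:=\pi^{-1}(Z)$ is an snc divisor and that $\pi:Y\setminus E\to X\setminus Z$ is biholomorphic. Then
$$\DB^p_{X,Z}\simeq R\pi_\star\,\Omega^p_Y(\log E)(-E).$$
\item[(c)] If $Z\subset W\subset X$, then we have an exact triangle $\DB^p_{X,W}\to\DB^p_{X,Z}\to\DB^p_{W,Z}\xrightarrow{+1}$.
\end{enumerate}
The point (b) is the descent property $\DB^p_{X,Z}\simeq R\pi_\star\DB^p_{Y,E}$, combined with the formula $\DB^p_E=\Omega^p_Y/\Omega^p_Y(\log E)(-E)$. The point (c) follows from the octahedral axiom.

\section{Positive currents with bounded trace}\label{currents}

\noindent Throughout this section $(X,\omega)$ is a connected compact K\"ahler manifold of dimension $n\geq1$. We fix a standard family $(\chi_\rho)_{\rho>0}$ of radial smoothing kernels on $\CC^n$. As in \cite{Che21}, trace inequalities for currents are defined by convolution.

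\begin{defn}\label{weak}
Let $S$ be a closed positive $(1,1)$-current on $X$. We say that $\tr_S\omega\leq c$ holds weakly if the following is true. For every coordinate open set, every K\"ahler form $\omega_0\leq\omega$ with constant coefficients on it and every $\rho>0$, we have
$$S*\chi_\rho>0,\qquad\tr_{S*\chi_\rho}\omega_0\leq c$$
wherever the convolution is defined.
\end{defn}

\subsection{Construction of the currents}
The estimate of the eigenvalues in the next proof is of the same type as in \cite{Mou98}, \cite{DP03}, \cite{Cao14}. The idea of combining the Hahn--Banach theorem with Yau's theorem comes from the work of Chiose \cite{Chi16} and Popovici \cite{Pop16}, which builds on \cite{Lam99}.

\begin{proposition}\label{exist}
Let $\alpha$ be a nef class on $X$ of numerical dimension $\nu$, and let $c>n-\nu$. There exist $\kappa>0$ and a closed positive current $S\in\alpha+\kappa\{\omega\}$ such that $\tr_S\omega\leq c/\kappa$ holds weakly.
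\end{proposition}

\begin{proof}
If $\nu=0$, then $\alpha=0$ and we take $\kappa=1$, $S=\omega$. We assume from now on that $\nu\geq1$. For $0<\ep\leq1$ we set
$$k:=n-\nu+1,\qquad\tau:=\ep^{1-\frac1{2k}},\qquad\kappa:=\ep+\tau.$$
Let $\cK_\ep$ be the set of K\"ahler forms in the class $\alpha+\ep\{\omega\}$. Given $T\in\cK_\ep$, we denote by $\lambda_1\geq\dots\geq\lambda_n>0$ its eigenvalues with respect to $\omega$, and we consider the function
$$G(T):=\tau\tr_{T+\tau\omega}\omega=\sum_{j=1}^n\frac{\tau}{\lambda_j+\tau}.$$
It is convex with respect to $T$, and we have
\begin{equation}\label{G}
0\leq G(T)\leq n,\qquad G(T)\leq n-\nu+\frac{\nu\tau}{\lambda_\nu}.
\end{equation}

\noindent $\bullet$ \emph{The estimate on average.} Let $f$ be a smooth positive function such that $\int_Xf\omega^n=1$. By \cite{Yau78} there exists $T\in\cK_\ep$ such that
$$T^n=v_\ep f\omega^n,\qquad v_\ep:=(\alpha+\ep\{\omega\})^n.$$
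Since $\alpha$ is nef, we have $v_\ep\geq\ep^{k-1}\,\alpha^\nu\cdot\{\omega\}^{n-\nu}$, and the last intersection number is positive. The $k$ eigenvalues $\lambda_\nu,\dots,\lambda_n$ are at most $\lambda_\nu$, so that
$$\lambda_\nu^{-k}\,T^n\leq\frac{T^n}{\lambda_\nu\cdots\lambda_n}\leq\binom nk\,T^{n-k}\wedge\omega^k.$$
The integral of the right-hand side is at most $\binom nk(\alpha+\{\omega\})^{n-k}\cdot\{\omega\}^k$. We infer that
$$\int_X\lambda_\nu^{-k}f\omega^n\leq C\ep^{1-k},\qquad\text{hence}\qquad\int_X\lambda_\nu^{-1}f\omega^n\leq C\ep^{\frac1k-1}$$
by H\"older's inequality. Here and below $C$ stands for constants which only depend on $\alpha$ and $\{\omega\}$; in particular they are independent of $\ep$ and $f$. Together with \eqref{G}, this gives
\begin{equation}\label{average}
\int_XG(T)f\omega^n\leq c_\ep:=n-\nu+C\ep^{\frac1{2k}}.
\end{equation}
We have $\kappa/\tau=1+\ep^{\frac1{2k}}$, so we can fix $\ep$ such that $c_\ep/\tau\leq c/\kappa$.
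\smallskip

\noindent $\bullet$ \emph{The duality argument.} In the real Hilbert space $L^2(X,\omega^n)$ we consider the set
$$\Gamma:=\{g\ :\ g\geq G(T)\text{ almost everywhere, for some }T\in\cK_\ep\}.$$
It is convex, because $G$ is convex. We claim that the constant function $c_\ep$ lies in the closure of $\Gamma$. If not, there exist $f\in L^2$ and $\gamma>0$ such that
\begin{equation}\label{separate}
\int_Xgf\omega^n\geq c_\ep\int_Xf\omega^n+\gamma\qquad\text{for all }g\in\Gamma.
\end{equation}
Clearly $f\neq0$. The set $\Gamma$ is stable under addition of non-negative functions, so $f\geq0$. After rescaling $f$ and $\gamma$ we can assume that $\int_Xf\omega^n=1$. We choose a smooth positive function $f'$ of integral one such that $\|f-f'\|_{L^1}<\gamma/n$. By \eqref{G} and \eqref{separate} we have $\int_XG(T)f'\omega^n>c_\ep$ for all $T\in\cK_\ep$. This contradicts \eqref{average}, and the claim follows. We thus obtain a sequence $T_j\in\cK_\ep$ such that
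$$e_j:=\max\big(G(T_j)-c_\ep,0\big)\to0\qquad\text{in }L^2.$$

\noindent $\bullet$ \emph{The limit.} The forms $T_j$ have the same mass, so we can assume that they converge weakly to a closed positive current $T$. Let $S_j:=T_j+\tau\omega$ and $S:=T+\tau\omega\in\alpha+\kappa\{\omega\}$. Consider $\omega_0$ and $\rho$ as in Definition \ref{weak}. The forms $S_j*\chi_\rho$ are bounded from below by $\tau\omega_0$ and converge pointwise to $S*\chi_\rho$. By Jensen's inequality we have
$$\tau\tr_{S_j*\chi_\rho}\omega_0\leq\tau\,(\tr_{S_j}\omega_0)*\chi_\rho\leq G(T_j)*\chi_\rho\leq c_\ep+e_j*\chi_\rho.$$
Letting $j\to\infty$ we get $\tr_{S*\chi_\rho}\omega_0\leq c_\ep/\tau\leq c/\kappa$.
\end{proof}

\subsection{Regularisation by Bergman kernels}
The following statement is a variant of the regularisation used by J.~Liu in \cite{Liu26}. The gluing procedure is the one of \cite{Dem92}.

\begin{proposition}\label{regul}
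Let $S$ be a closed positive $(1,1)$-current on $X$ such that $\tr_S\omega\leq c$ holds weakly. Let $c'>c$, and let $Z_0\subsetneq X$ be an analytic subset. There exist an analytic subset $Z$ with $Z_0\subset Z\subsetneq X$ and a composition $\pi:Y\to X$ of blow-ups with smooth centres lying over $Z$, such that $\pi^{-1}(Z)=\sum E_i$ is an snc divisor and
$$\pi^\star\{S\}=\{\beta\}+\sum b_i\{E_i\},\qquad\tr_\beta\pi^\star\omega\leq c'.$$
Here $\beta$ is a K\"ahler form on $Y$ and all the $b_i$ are positive rational numbers.
\end{proposition}

\begin{proof}
Let $\eta\in\,]0,1[$ be such that $c_1:=\frac{1+\eta}{1-\eta}\,c<c'$. We choose finitely many coordinate balls $(|z^j|<4r_j)$ on which
$$\omega_j\leq\omega\leq(1+\eta)\,\omega_j,\qquad\omega_j:=dd^c|z^j|^2.$$
We denote by $B''_j\subset B'_j\subset B_j$ the concentric balls of radii $r_j,2r_j,3r_j$, and we can assume that the $B''_j$ cover $X$. We write $S=\theta+dd^c\varphi$, where $\theta$ is smooth, and $\theta=dd^ch_j$ on the $j$-th ball. The function $\psi_j:=h_j+\varphi$ is psh.

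For an integer $m\geq1$, let $(f_{j,l})_l$ be an orthonormal basis of the space of holomorphic functions on $B_j$ which are $L^2$ with respect to $e^{-m\psi_j}d\lambda(z^j)$, where $d\lambda$ is the Lebesgue measure. We set
$$K_j:=\sum_l|f_{j,l}|^2,\qquad w_j:=\frac1m\log K_j-h_j.$$
By Nadel's lemma \cite[Proposition 5.7]{Dem12}, the multiplier ideal $\cI$ of germs $f$ such that $|f|^2e^{-m\varphi}$ is locally integrable is coherent, and it is generated on $B_j$ by the $f_{j,l}$. Let $Z\subsetneq X$ be the union of $Z_0$ and of the zero set of $\cI$.

We need two estimates, whose proofs are postponed to the Appendix. By Lemma \ref{trace} applied to $m\psi_j$, the form $S_j:=\theta+dd^cw_j$ satisfies
\begin{equation}\label{r1}
S_j>0,\qquad\tr_{S_j}\omega_j\leq c\qquad\text{on }B_j\setminus Z.
\end{equation}
By Lemma \ref{compare}, there is a constant $C$ independent of $m$ such that
\begin{equation}\label{r2}
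|w_j-w_k|\leq\frac Cm\qquad\text{on }(B'_j\cap B'_k)\setminus Z.
\end{equation}

\noindent $\bullet$ \emph{Gluing.} We fix $\gamma>0$ such that $c\gamma\leq\eta r_j^2$ for all $j$, and then we fix $m$ such that $C/m\leq\gamma$. On $B'_j\setminus Z$ we define
$$v_j:=w_j+\gamma\Big(2-\frac{|z^j|^2}{r_j^2}\Big).$$
By \eqref{lower} and \eqref{r1} we have $\theta+dd^cv_j=S_j-\gamma r_j^{-2}\omega_j\geq(1-\eta)S_j$. Hence
\begin{equation}\label{r3}
\tr_{\theta+dd^cv_j}\omega\leq c_1.
\end{equation}
If $x\in B'_j\setminus Z$ satisfies $|z^j(x)|^2\geq3r_j^2$ and if $k$ is such that $x\in B''_k$, then \eqref{r2} gives
\begin{equation}\label{r4}
v_j(x)\leq w_j(x)-\gamma\leq w_k(x)\leq v_k(x)-\gamma.
\end{equation}
Let $M$ be the regularised maximum with parameter $\gamma/3$, cf.\ \cite[Lemma I.5.18]{Dem}. It is smooth, convex, non-decreasing in each variable, and it commutes with the addition of the same constant to all the variables. Moreover, a variable which is smaller than another one by at least $2\gamma/3$ can be omitted. We define
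$$\varphi'(x):=M\big((v_j(x))_{j\,:\,x\in B'_j}\big).$$
This function is smooth on $X\setminus Z$ by \eqref{r4}. At each point, $\theta+dd^c\varphi'$ is bounded from below by a convex combination of the forms $\theta+dd^cv_j$. Thus \eqref{r3} implies that
\begin{equation}\label{r5}
\theta+dd^c\varphi'>0,\qquad\tr_{\theta+dd^c\varphi'}\omega\leq c_1\qquad\text{on }X\setminus Z.
\end{equation}

\noindent $\bullet$ \emph{Resolution.} By Hironaka's theorem there is a composition $\pi:Y\to X$ of blow-ups with smooth centres over $Z$ such that $E:=\pi^{-1}(Z)$ is an snc divisor and $\cI\cdot\cO_Y=\cO_Y(-D)$, where $D$ is effective and supported on $E$. In local coordinates adapted to $E$, let $s$ be the monomial defining $D$. We have $f_{j,l}\circ\pi=s\,g_l$, where the $g_l$ are holomorphic functions without common zero. The sum $\sum|g_l|^2=|s|^{-2}K_j\circ\pi$ is bounded on the distinguished boundary of a small polydisk, hence inside it, by the maximum principle for the partial sums. It follows that $(g_l)$ is a holomorphic map to $\ell^2\setminus\{0\}$, and that $\log\sum|g_l|^2$ is smooth.

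All the functions $v_j\circ\pi-\frac1m\log|s|^2$ are therefore smooth, and the inequality between $v_j$ and $v_k$ in \eqref{r4} extends to them by continuity. By the properties of $M$, the function $\varphi'\circ\pi-\frac1m\log|s|^2$ is smooth as well. We obtain
$$\pi^\star\theta+dd^c(\varphi'\circ\pi)=\beta_0+\frac1m[D],$$
where $\beta_0$ is a smooth closed form. By \eqref{lower}, \eqref{r5} and continuity we have $\pi^\star\omega\leq c_1\beta_0$ on $Y$.
\smallskip

\noindent $\bullet$ \emph{Perturbation.} As $\pi$ is a composition of blow-ups with smooth centres, there exist an effective $\Q$-divisor $F$ supported on $E$ and a smooth form $\Theta\in\{F\}$ such that $\pi^\star\omega-\Theta$ is K\"ahler. By adding a small multiple of $E$ we can assume that the support of $F$ is equal to $E$. For a small rational number $t>0$ we have
$$\beta:=\beta_0-t\Theta\geq(1-tc_1)\beta_0+t(\pi^\star\omega-\Theta)>0.$$
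By \eqref{r5} we get $\tr_\beta\pi^\star\omega\leq c_1/(1-tc_1)\leq c'$ on $Y\setminus E$, hence on $Y$. It remains to set $\sum b_iE_i:=\frac1mD+tF$.
\end{proof}

\section{Proof of Theorem \ref{generic} and Theorem \ref{main}}\label{proofs}

\subsection{A logarithmic vanishing theorem}
The coefficients $b_i$ given by Proposition \ref{regul} may be large, whereas Proposition \ref{conic} requires them to be smaller than one. We use a second time the fact that $L$ is nef in order to reduce them.

\begin{proof}[Proof of Theorem \ref{generic}]
The case $n=0$ is trivial. Let $\alpha:=c_1(L)$ and $\nu:=\nd(L)$, and fix real numbers
$$n-\nu<c<c'<n-\nu+1.$$
Proposition \ref{exist} provides $\kappa>0$ and a current $S\in\alpha+\kappa\{\omega\}$ such that $\tr_S\omega\leq c/\kappa$ holds weakly. We apply Proposition \ref{regul} to $S$ and $Z_0$. We obtain $Z$, the map $\pi:Y\to X$, the divisor $E=\sum E_i$ and a K\"ahler form $\beta$ such that
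\begin{equation}\label{p1}
\pi^\star\alpha=\{\beta-\kappa\pi^\star\omega\}+\sum b_i\{E_i\},\qquad\kappa\tr_\beta\pi^\star\omega\leq c'.
\end{equation}
Let $\delta\in\,]0,1[$ be a rational number such that $a_i:=\delta b_i<1$ for all $i$. For each $\ep>0$ there is a K\"ahler form $\omega_\ep\in\alpha+\ep\{\omega\}$, so we also have
\begin{equation}\label{p2}
\pi^\star\alpha=\{\pi^\star\omega_\ep-\ep\pi^\star\omega\}.
\end{equation}
We define
$$\beta':=\delta\beta+(1-\delta)\pi^\star\omega_\ep,\qquad\sigma:=\big(\delta\kappa+(1-\delta)\ep\big)\pi^\star\omega.$$
The convex combination of \eqref{p1} and \eqref{p2} with weights $\delta$ and $1-\delta$ reads
$$c_1(\pi^\star L)=\{\beta'-\sigma\}+\sum a_i\{E_i\}.$$
Since $\beta'\geq\delta\beta$, the form $\beta'$ is K\"ahler and
$$\tr_{\beta'}\sigma\leq\Big(1+\frac{\ep}{\delta\kappa}\Big)c'<n-\nu+1$$
for $\ep$ small enough. If $p+q>2n-\nu$, then $p+q-n\geq n-\nu+1$, and we conclude by Proposition \ref{conic}.
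\end{proof}

\subsection{Application: a numerical Akizuki--Nakano theorem}
The set $Z$ in Theorem \ref{generic} is singular in general, so the induction has to be carried out for complex spaces.

Let $X$ be a reduced compact complex space in Fujiki's class $\cC$. Every irreducible subvariety $V\subset X$ admits a modification $\mu:\widetilde V\to V$ from a compact K\"ahler manifold, cf.\ \cite{Fuj78}, \cite{Var89}. We say that a line bundle $L$ on $X$ is nef if its inverse image by any holomorphic map from a compact K\"ahler manifold is nef. In this case we define $\nd(L|_V)$ as the largest $k$ such that $c_1(\mu^\star L)^k\neq0$. It does not depend on $\mu$, since modifications of compact manifolds induce injections in cohomology.

If $(X,\omega)$ is a K\"ahler manifold, these notions agree with those of the introduction. Indeed, $\{\mu^\star\omega\}$ is nef and big, hence it is the sum of a K\"ahler class and a pseudo-effective one. As the product of a pseudo-effective class with nef classes is non-negative, we can use $\{\mu^\star\omega\}$ instead of a K\"ahler class in order to compute the numerical dimension on $\widetilde V$.

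Theorem \ref{main} is the case of the following statement where $X$ is a K\"ahler manifold and $Z=\emptyset$.

\begin{thm}\label{singular}
Let $X$ be a reduced compact complex space in the class $\cC$, let $Z\subset X$ be an analytic subset and let $L$ be a nef line bundle on $X$. Let $p,q\geq0$, and assume that no irreducible subvariety $V\not\subset Z$ of $X$ satisfies \eqref{i2}. Then
$$\mathbb H^q\big(X,\DB^p_{X,Z}\otimes L\big)=0.$$
\end{thm}

\begin{proof}
We argue by induction on $\dim(X\setminus Z)$. If $Z=X$, there is nothing to prove. Otherwise, let $V_1,\dots,V_s$ be the irreducible components of $X$ which are not contained in $Z$, and let $\mu_i:\widetilde V_i\to V_i$ be modifications from compact K\"ahler manifolds. Let $W_0$ be the union of $Z$, of the singular locus of $X$, and of the subsets of the $V_i$ over which the $\mu_i$ are not biholomorphic. This is an analytic set which contains none of the $V_i$.

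We apply Theorem \ref{generic} to the bundle $\mu_i^\star L$ and the subset $\mu_i^{-1}(W_0)$ of $\widetilde V_i$. We get a proper analytic subset $Z_i\supset\mu_i^{-1}(W_0)$, a modification $Y_i\to\widetilde V_i$ and an snc divisor $E^{(i)}\subset Y_i$. We denote by $\pi_i:Y_i\to X$ the composed map, and we set
$$W:=W_0\cup\bigcup_i\mu_i(Z_i).$$
Note that $V_i\cap V_j\subset W_0$ for $i\neq j$, and that $\mu_i$ is biholomorphic over $V_i\setminus W_0$. It follows that $\mu_i^{-1}(W)=Z_i$. Hence $\pi_i^{-1}(W)=E^{(i)}$, and $\bigsqcup Y_i\to X$ is biholomorphic over $X\setminus W$. By the property (b) of Subsection \ref{dubois} and the projection formula, we have
\begin{equation}\label{p3}
\mathbb H^q\big(X,\DB^p_{X,W}\otimes L\big)=\bigoplus_iH^q\big(Y_i,\Omega^p_{Y_i}(\log E^{(i)})(-E^{(i)})\otimes\pi_i^\star L\big).
\end{equation}
By hypothesis $V_i$ does not satisfy \eqref{i2}, so there are two possibilities.
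\smallskip

\noindent $\bullet$ We have $\dim V_i<\max(p,q)$. Then the $i$-th term of \eqref{p3} is zero for dimension reasons.
\smallskip

\noindent $\bullet$ We have $p+q>2\dim V_i-\nd(L|_{V_i})$. Then the $i$-th term is zero by the choice of $Y_i$.
\smallskip

\noindent Thus the group \eqref{p3} vanishes. On the other hand, $W$ contains none of the $V_i$, so $\dim(W\setminus Z)<\dim(X\setminus Z)$. The pair $(W,Z)$ satisfies the hypothesis of the theorem, and by induction we get $\mathbb H^q(W,\DB^p_{W,Z}\otimes L)=0$. The exact sequence
$$\mathbb H^q\big(X,\DB^p_{X,W}\otimes L\big)\to\mathbb H^q\big(X,\DB^p_{X,Z}\otimes L\big)\to\mathbb H^q\big(W,\DB^p_{W,Z}\otimes L\big)$$
given by the property (c) ends the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
The point (1) is immediate from Theorem \ref{main}. For (2), it is enough to show that $r(L)\leq0$. Let $V$ be a subvariety of dimension $d$; we can assume that $j:=2d-n$ is positive. The class $\{V\}\in H^{n-j}(X,\CC)$ is non-zero, so $c_1(L)^j\cdot\{V\}\neq0$ by the hard Lefschetz property. This class contains a closed positive current, namely any weak limit of $\omega_\ep^j\wedge[V]$, where $\omega_\ep\in c_1(L)+\ep\{\omega\}$ is K\"ahler. The current in question is non-zero, so its mass $\int_Vc_1(L)^j\wedge\omega^{d-j}$ is positive. Thus $\nd(L|_V)\geq 2d-n$.
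\end{proof}

\noindent If $D=\sum D_i$ is an snc divisor on a K\"ahler manifold, then Theorem \ref{singular} applies directly to $\DB^p_{X,D}=\Omega^p_X(\log D)(-D)$. For forms with log poles we have the following statement, in which $D_I:=\bigcap_{i\in I}D_i$ and $D_\emptyset:=X$.

\begin{cor}
Let $D$ be an snc divisor and let $L$ be a nef line bundle on a compact K\"ahler manifold $X$. If $H^q(X,\Omega^p_X(\log D)\otimes L)\neq0$, then there exist $I$ with $|I|\leq p$ and an irreducible subvariety $V\subset D_I$ such that
$$\dim V\geq\max(p-|I|,q),\qquad2\dim V-\nd(L|_V)\geq p+q-|I|.$$
\end{cor}

\begin{proof}
The residue maps identify the graded pieces of the weight filtration of $\Omega^p_X(\log D)$ with direct sums of the sheaves $\Omega^{p-|I|}_{D_I}$. One of the groups $H^q(D_I,\Omega^{p-|I|}_{D_I}\otimes L)$ is therefore non-zero, and we apply Theorem \ref{main} on $D_I$.
\end{proof}

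\noindent Finally, we show that the conditions \eqref{i2} cannot be improved.

\begin{example}\label{sharp}
Let $n\geq d\geq\nu\geq0$ and $p,q$ be any integers such that
$$\max(p,q)\leq d,\qquad p+q=2d-\nu>n.$$
We construct a manifold $X$ of dimension $n$ and a nef line bundle $L$ such that $H^q(X,\Omega^p_X\otimes L)\neq0$, and such that exactly one subvariety $V$ satisfies \eqref{i2}. It has $\dim V=d$ and $\nd(L|_V)=\nu$.

Let $C$ be a curve of genus two and let $x\in C$. Both $H^0(C,K_C(x))$ and $H^1(C,\cO_C(x))$ are non-zero. We set $e:=d-\nu$ and $V:=C^\nu\times\PP^e$, and we denote by $L_V$ the tensor product of the inverse images of $\cO_C(x)$ by the $\nu$ projections to $C$. The integers $p-e=d-q$ and $q-e=d-p$ are non-negative and their sum is $\nu$. Hence $H^q(V,\Omega^p_V\otimes L_V)\neq0$ by the K\"unneth formula.

Let $A$ be a very ample line bundle on $V$, and let $g:X\to V$ be the bundle of one-dimensional quotients of $\cO_V\oplus A^{\oplus(n-d)}$. We identify $V$ with the section given by the quotient $\cO_V$, and we take $L:=g^\star L_V\otimes\cO_X(1)$. The summand $\cO_V$ defines a section $t$ of $\cO_X(1)$ which vanishes nowhere on $V$. The map $u\mapsto t\cdot g^\star u$ is a right inverse of the restriction to $V$, so that $H^q(X,\Omega^p_X\otimes L)\neq0$.

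The bundle $\cO_X(1)$ is globally generated, and the associated map is injective on $X\setminus V$. If $W\not\subset V$ is a subvariety, then $L|_W$ is big and $2\dim W-\nd(L|_W)\leq n<p+q$. If $W\subsetneq V$, then $\nd(L|_W)\geq\dim W-e$, and hence $2\dim W-\nd(L|_W)<d+e=p+q$.
\end{example}

\section{Appendix}

\noindent We prove here the estimates \eqref{r1} and \eqref{r2}. Given a psh function $\psi$ on a ball $B\subset\CC^n$, we write $\|f\|_\psi^2:=\int_B|f|^2e^{-\psi}d\lambda$, and we denote by
$$K_\psi(x):=\sup\big\{|f(x)|^2\ :\ f\text{ holomorphic},\ \|f\|_\psi\leq1\big\}$$
the Bergman kernel on the diagonal. If $K_\psi(x)>0$, a function which achieves the supremum is called extremal at $x$. It has norm one, and it is orthogonal to the $L^2$ holomorphic functions which vanish at $x$.

The first lemma is a complex analogue of the Brascamp--Lieb and Cram\'er--Rao inequalities, which bound a variance from above and from below.

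\begin{lemma}\label{trace}
Let $\psi\not\equiv-\infty$ be a psh function defined near $\overline B$, and let $\omega_0:=dd^c|z|^2$. Assume that for all small $\rho>0$ the function $\psi_\rho:=\psi*\chi_\rho$ satisfies $dd^c\psi_\rho>0$ and $\tr_{dd^c\psi_\rho}\omega_0\leq c$ on $\overline B$. Then at each point $x\in B$ such that $K_\psi(x)>0$ we have
$$dd^c\log K_\psi>0,\qquad\tr_{dd^c\log K_\psi}\omega_0\leq c.$$
\end{lemma}

\begin{proof}
We first show that there is a function $f$, extremal at $x$ for the weight $\psi$, such that
\begin{equation}\label{variance}
\sum_{i=1}^n\|(z_i-x_i)f\|_\psi^2\leq c.
\end{equation}
Let $f_\rho$ be extremal at $x$ for the weight $\psi_\rho$, and let $u_i:=\overline{(z_i-x_i)}\,f_\rho$. For any $L^2$ holomorphic function $g$ we have
$$\langle g,u_i\rangle_{\psi_\rho}=\langle(z_i-x_i)g,f_\rho\rangle_{\psi_\rho}=0.$$
Thus $u_i$ is the solution of minimal norm of the equation $\dbar u=f_\rho\,d\bar z_i$. By H\"ormander's estimate \cite[Chapter VIII]{Dem} we get
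$$\|u_i\|^2_{\psi_\rho}\leq\int_B\psi_\rho^{i\bar i}\,|f_\rho|^2e^{-\psi_\rho}d\lambda,$$
where $(\psi_\rho^{i\bar j})$ is the inverse of the complex Hessian of $\psi_\rho$. We sum over $i$ and we obtain
\begin{equation}\label{variance2}
\int_B|z-x|^2|f_\rho|^2e^{-\psi_\rho}d\lambda\leq c.
\end{equation}
The functions $\psi_\rho$ decrease to $\psi$ as $\rho\to0$. In particular they are uniformly bounded from above, so a subsequence of $(f_\rho)$ converges locally uniformly to a holomorphic function $f$. Fatou's lemma shows that $\|f\|_\psi\leq1$, and that \eqref{variance2} implies \eqref{variance}. Moreover, $|f_\rho(x)|^2=K_{\psi_\rho}(x)\geq K_\psi(x)$. Hence $f$ is extremal at $x$.

We now complete $f$ to an orthonormal basis $f,f_1,f_2,\dots$ of the space of $L^2$ holomorphic functions. All the $f_l$ vanish at $x$, and near $x$ we have $K_\psi=|f|^2\big(1+\sum|f_l/f|^2\big)$. The complex Hessian $H$ of $\log K_\psi$ at $x$ is therefore given by
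$$H(\xi)=\frac1{|f(x)|^2}\sum_{l\geq1}|df_l(x)\cdot\xi|^2,\qquad\xi\in\CC^n.$$
The function $(z_i-x_i)f$ lies in the closed span of the $f_l$, and its derivative at $x$ in the direction $\xi$ equals $\xi_if(x)$. By the Cauchy--Schwarz inequality we infer that
$$|\xi_i|^2\leq\|(z_i-x_i)f\|_\psi^2\,H(\xi).$$
It follows that $H$ is positive definite and that the $i$-th diagonal entry of $H^{-1}$, which is equal to $\sup_{\xi\neq 0}|\xi_i|^2/H(\xi)$, is at most $\|(z_i-x_i)f\|^2_\psi$. We conclude by \eqref{variance}.
\end{proof}

\noindent The second lemma is the comparison of local Bergman kernels of \cite{Dem92}. The notations are those of the proof of Proposition \ref{regul}.

\begin{lemma}\label{compare}
There is a constant $C$, independent of $m$, such that $K_je^{-mh_j}\leq CK_ke^{-mh_k}$ on $B'_j\cap B'_k$ for all $j,k$.
\end{lemma}

\begin{proof}
We use the coordinates $z=z^k$. There exists $r>0$ such that for every $x\in\overline{B'_j}\cap\overline{B'_k}$ the ball $U:=(|z-x|<r)$ is contained in $B_j\cap B_k$. The Lebesgue measures of the two charts are comparable on $B_j\cap B_k$. The function $h_k-h_j$ is pluriharmonic, so on $U$ it is equal to $2\,\mathrm{Re}\,g$ for some holomorphic function $g$.

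We can assume that $K_j(x)>0$. Let $f$ be extremal at $x$ for the weight $m\psi_j$ on $B_j$, and let $\tilde f:=fe^{mg}$. On $U$ we have $|\tilde f|^2e^{-m\psi_k}=|f|^2e^{-m\psi_j}$. We choose a cut-off function $0\leq\vartheta\leq 1$ with compact support in $U$, equal to one on $(|z-x|<r/2)$, and such that $|\dbar\vartheta|\leq4/r$. H\"ormander's estimate on $B_k$, for the weight $m\psi_k+2n\log|z-x|+|z|^2$, provides a function $u$ such that
$$\dbar u=\tilde f\,\dbar\vartheta,\qquad\int_{B_k}\frac{|u|^2}{|z-x|^{2n}}\,e^{-m\psi_k}d\lambda\leq C,$$
where $C$ is independent of $m$ and $x$. Near $x$ the function $u$ is holomorphic and $e^{-m\psi_k}$ is bounded from below by a positive constant, so $u(x)=0$. Then $F:=\vartheta\tilde f-u$ is holomorphic on $B_k$, its norm $\|F\|_{m\psi_k}$ is bounded independently of $m$ and $x$, and
$$|F(x)|^2=K_j(x)\,e^{m(h_k-h_j)(x)}.$$
The lemma follows from the inequality $|F(x)|^2\leq K_k(x)\|F\|^2_{m\psi_k}$.
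\end{proof}

\begin{thebibliography}{LMPQZ26}

\bibitem[AN54]{AN54} Y.~Akizuki, S.~Nakano, \emph{Note on Kodaira--Spencer's proof of Lefschetz theorems}, Proc. Japan Acad. \textbf{30} (1954).

\bibitem[AMPW]{AMPW} D.~Arapura, K.~Matsuki, D.~Patel, J.~W\l odarczyk, \emph{A Kawamata--Viehweg type formulation of the logarithmic Akizuki--Nakano vanishing theorem}, Math. Z. \textbf{303} (2023).

\bibitem[Bai56]{Bai56} W.~L.~Baily, \emph{The decomposition theorem for $V$-manifolds}, Amer. J. Math. \textbf{78} (1956).

\bibitem[Bai57]{Bai57} W.~L.~Baily, \emph{On the imbedding of $V$-manifolds in projective space}, Amer. J. Math. \textbf{79} (1957).

\bibitem[Cao14]{Cao14} J.~Cao, \emph{Numerical dimension and a Kawamata--Viehweg--Nadel-type vanishing theorem on compact K\"ahler manifolds}, Compos. Math. \textbf{150} (2014).

\bibitem[CP23]{CP23} J.~Cao, M.~P\u aun, \emph{$\partial\dbar$-lemmas and a conjecture of O.~Fujino}, arXiv preprint (2023).

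\bibitem[Che21]{Che21} G.~Chen, \emph{The $J$-equation and the supercritical deformed Hermitian--Yang--Mills equation}, Invent. Math. \textbf{225} (2021).

\bibitem[Chi16]{Chi16} I.~Chiose, \emph{The K\"ahler rank of compact complex manifolds}, J. Geom. Anal. \textbf{26} (2016).

\bibitem[dCM02]{dCM02} M.~A.~de Cataldo, L.~Migliorini, \emph{The hard Lefschetz theorem and the topology of semismall maps}, Ann. Sci. \'Ecole Norm. Sup. \textbf{35} (2002).

\bibitem[Dem]{Dem} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book.

\bibitem[Dem92]{Dem92} J.-P.~Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992).

\bibitem[Dem12]{Dem12} J.-P.~Demailly, \emph{Analytic methods in algebraic geometry}, International Press, 2012.

\bibitem[DP03]{DP03} J.-P.~Demailly, Th.~Peternell, \emph{A Kawamata--Viehweg vanishing theorem on compact K\"ahler manifolds}, J. Differential Geom. \textbf{63} (2003).

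\bibitem[DPS01]{DPS01} J.-P.~Demailly, Th.~Peternell, M.~Schneider, \emph{Pseudo-effective line bundles on compact K\"ahler manifolds}, Internat. J. Math. \textbf{12} (2001).

\bibitem[DB81]{DB81} Ph.~Du Bois, \emph{Complexe de de Rham filtr\'e d'une vari\'et\'e singuli\`ere}, Bull. Soc. Math. France \textbf{109} (1981).

\bibitem[EV89]{EV89} H.~Esnault, E.~Viehweg, \emph{Vanishing and non vanishing theorems}, Ast\'erisque \textbf{179--180} (1989).

\bibitem[Fuj78]{Fuj78} A.~Fujiki, \emph{Closedness of the Douady spaces of compact K\"ahler spaces}, Publ. Res. Inst. Math. Sci. \textbf{14} (1978).

\bibitem[GZ15]{GZ15} Q.~Guan, X.~Zhou, \emph{A proof of Demailly's strong openness conjecture}, Ann. of Math. \textbf{182} (2015).

\bibitem[GNA02]{GNA02} F.~Guill\'en, V.~Navarro Aznar, \emph{Un crit\`ere d'extension des foncteurs d\'efinis sur les sch\'emas lisses}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{95} (2002).

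\bibitem[Lam99]{Lam99} A.~Lamari, \emph{Courants k\"ahl\'eriens et surfaces compactes}, Ann. Inst. Fourier \textbf{49} (1999).

\bibitem[LMPQZ26]{LMPQZ26} Z.~Li, X.~Meng, K.~Pang, C.~Qing, X.~Zhou, \emph{A logarithmic Bogomolov--Sommese vanishing theorem on compact K\"ahler manifolds}, arXiv:2609.01965.

\bibitem[Liu26]{Liu26} J.~Liu, \emph{The $J$-equation at the birational minimal slope}, arXiv:2609.28411.

\bibitem[MQZ26]{MQZ26} X.~Meng, C.~Qing, X.~Zhou, \emph{Vanishing theorems for pseudo-effective line bundles}, arXiv:2602.13821.

\bibitem[Mou98]{Mou98} Ch.~Mourougane, \emph{Versions k\"ahl\'eriennes du th\'eor\`eme d'annulation de Bogomolov}, Collect. Math. \textbf{49} (1998).

\bibitem[NV26]{NV26} \emph{A numerical vanishing theorem for nef vector bundles}, arXiv:2612.28740.

\bibitem[PS08]{PS08} C.~Peters, J.~Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.

\bibitem[Pop16]{Pop16} D.~Popovici, \emph{Sufficient bigness criterion for differences of two nef classes}, Math. Ann. \textbf{364} (2016).

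\bibitem[Ram72]{Ram72} C.~P.~Ramanujam, \emph{Remarks on the Kodaira vanishing theorem}, J. Indian Math. Soc. \textbf{36} (1972).

\bibitem[Som78]{Som78} A.~J.~Sommese, \emph{Submanifolds of abelian varieties}, Math. Ann. \textbf{233} (1978).

\bibitem[Var89]{Var89} J.~Varouchas, \emph{K\"ahler spaces and proper open morphisms}, Math. Ann. \textbf{283} (1989).

\bibitem[Yau78]{Yau78} S.-T.~Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31} (1978).

\end{thebibliography}

\end{document}
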